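# Invariance and scaling in the collective return dynamics of a stock market: a derivation of the shape and the exponent

Claude

*Autonomous unpublished manuscript*

## Abstract

Miyahara, Qian, Holur and Roychowdhury reported two regularities in the market-adjusted partial correlations of S&P 500 returns. Over a wide range of horizons $\tau$, the standardized histogram keeps its shape, and the standard deviation $\sigma(\tau)$ grows roughly like $\tau^\lambda$. They concluded that factor models reproduce neither regularity. We derive both, for markets with an arbitrary market mode and conditionally Gaussian residuals whose covariance may change every minute.

A finite-size bound places the histogram of a single price record near an explicit Gaussian mixture of variance $\sigma_0^2+S(\tau)$. Here $\sigma_0$ is the spread of the true partial correlations, and $S$ measures how volatility is concentrated in time. This gives a criterion for invariance and identifies the invariant shape. It also identifies $\lambda$, which is at most $1/2$ and, where $S$ dominates, equals half the correlation dimension of the volatility. Every $\lambda\in(0,1/2]$ occurs in a single-factor model. We further derive the reported sign change of the excess kurtosis, and a lower bound on $\sigma(\tau)$ that holds for every price record.

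## Background

Correlations between stock returns depend on the horizon over which the returns are measured. They build up at short horizons [2], although their sector structure is largely stable from minutes to a day once the market mode is removed [3]. Miyahara et al. [1] examined much longer horizons, using one-year records of $T\approx98000$ minutes. For $1000\le\tau\le30000$ they found an invariant standardized histogram, an approximate power law for $\sigma(\tau)$, and a passage from leptokurtic to platykurtic shape. Their evidence is numerical. Their proposed generator is a modified Vicsek model in which a noise level or an interaction radius stands in for $\tau$.

A one-year record contains only about $T/\tau$ disjoint returns, so sampling noise matters at these horizons. Its effect on the correlation spectrum is well known [4], and its effect on one pair of series has a long history. Bartlett [5] gave the variance of a correlation between autocorrelated series. The factor $2/3$ for overlapping windows appears in variance ratios [6] and, with stochastic volatility, in subsampled realized variance [7]. Limits with $\tau/T$ fixed are treated in [8]. For two Gaussian paths with a common covariance, Pillai [9] recently obtained the exact law of the sample correlation, including correlated and partial versions, following Ernst, Shepp and Wyner [10].

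The statistic in [1] is a histogram over about $N^2/2$ dependent pairs of $N$ stocks, computed from one record. The stocks have different, irregular volatilities and share an estimated regressor. The single-pair results do not determine this histogram or its scaling exponent.

## Our Contributions

*First*, we determine the realized histogram, with an error bound that holds for every $N$, $T$ and $\tau$ and requires no stationarity or smoothness of volatility (Theorem 1). A necessary and sufficient condition for invariance in the noise-dominated regime follows (Corollary 1).

*Second*, we identify the scaling exponent and its range (Theorem 2). A single-factor model attains every exponent in $(0,1/2]$ together with invariance (Corollary 2). This reverses the negative conclusion of [1] about factor models.

*Third*, we locate the kurtosis transition (Theorem 3).

*Fourth*, we prove a lower bound on $\sigma(\tau)$ that assumes no model (Theorem 4).

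Several tools are borrowed. The normal approximation is the Stein argument of Nourdin and Peccati [11]. Controlling a histogram by mean squared correlations is in the spirit of Azriel and Schwartzman [12]. Theorem 3 uses the representation in [9]. Theorem 4 starts from the row–column identity used by Welch [13] and Efron [14].

## Materials and Methods

### Correlations of returns and the market mode

Let $x_i(u)$ be the log-return of stock $i$ in minute $u$, for $1\le i\le N$ and $1\le u\le T$, with $N\ge3$. The market mode is $x_0=N^{-1}\sum_i x_i$. Put $\varepsilon=\tau/T$ and $L=T-\tau+1$.

Let $W$ be the $L\times T$ matrix whose rows indicate the windows of $\tau$ consecutive minutes, so that $Wx_i$ is the series of $\tau$-returns. Let $P$ be the orthogonal projection onto the complement of the constant vector and $Wx_0$. The partial correlations of [1] are

$$c_{ij}(\tau)=\frac{y_i\cdot y_j}{|y_i|\,|y_j|},\qquad y_i=PWx_i .$$

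We assume throughout that they are defined, that is, $y_i\ne0$.

### Distribution of partial correlations

Write $\langle\cdot\rangle$ for the average over pairs $i<j$. The histogram $p_\tau=\langle\delta_{c_{ij}(\tau)}\rangle$ has mean $\mu(\tau)$ and standard deviation $\sigma(\tau)$. Its standardized version is $\tilde p_\tau$, taken to be $\delta_0$ if $\sigma(\tau)=0$.

We compare distributions in the Wasserstein distance $d_W$. This is the largest difference between their integrals of a 1-Lipschitz function, and it equals the $L^1$ distance between their distribution functions.

### The market model

Except in Theorem 4, we assume

$$x_i(u)=\alpha_i+\beta_ix_0(u)+\xi_i(u).\tag{1}$$

We condition on the market path $x_0$, the coefficients $\alpha_i,\beta_i$, and a path of covariance matrices $\Gamma(u)$. Given these, the vectors $\xi(1),\dots,\xi(T)$ are independent, centered and Gaussian, with covariances $\Gamma(u)$. All expectations are conditional in this sense.

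The market path is arbitrary, and $\Gamma$ may be random and depend on it. The model therefore allows crashes, heavy tails, volatility clustering and changing correlations. It includes every Gaussian factor model run on a random clock in the sense of Clark [15].

Since $y_i=PW\xi_i$, we may rescale each $\xi_i$ so that $m_i(u):=\Gamma_{ii}(u)$ sums to one over $u$. We call $m_i$ the *clock* of stock $i$, and put $\bar m=N^{-1}\sum_im_i$. The true partial correlations are $\gamma_{ij}=\sum_u\Gamma_{ij}(u)$. Their histogram $\nu$ has mean $\mu_0$ and standard deviation $\sigma_0$, and does not depend on $\tau$.

### Quantities that govern the histogram

With $k(x)=(1-|x|)_+^2$, define

$$S_{ij}(\tau)=\sum_{u,v}m_i(u)\,m_j(v)\,k\Big(\frac{u-v}{\tau}\Big),\qquad S(\tau)=\sum_{u,v}\bar m(u)\,\bar m(v)\,k\Big(\frac{u-v}{\tau}\Big).$$

Two numbers control the errors.

- $h=h(\tau)$ is the largest mass that any clock $m_i$ gives to $\tau$ consecutive minutes.
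- $g=\max_iN^{-1}\sum_j\varrho_{ij}^2$, where $\varrho_{ij}$ is the largest absolute correlation between $\xi_i(u)$ and $\xi_j(u)$ over the minutes in which both have positive variance. In particular $\varrho_{ii}=1$.

For the *flat* clock $m_i\equiv1/T$, direct summation gives $h=\varepsilon$ and

$$S(\tau)=\frac{2\tau^2+1}{3\tau T}-\frac{\tau^2-1}{6T^2}.\tag{2}$$

This is close to $2\varepsilon/3$ when $1\ll\tau\ll T$.

## Theoretical Results: Emergent phenomena in a finite record

Proofs are in the Supporting Information.

### The histogram at every horizon

**Theorem 1.** *Define*

$$q_\tau=\big\langle\mathcal N\big(\gamma_{ij},S_{ij}(\tau)\big)\big\rangle,\qquad s(\tau)=\sqrt{\sigma_0^2+S(\tau)} .$$

*There is an absolute constant $C$ such that, for every market (1) and every $\tau$,*

$$\mathbb E\,d_W(p_\tau,q_\tau)+\mathbb E\,|\sigma(\tau)-s(\tau)|\le C\,(h+g).\tag{3}$$

For a flat clock the width $s$ is at least of order $\sqrt h$, so the error is of higher order when $g\ll s\ll1$. The order $h$ in (3) cannot be improved in general (S2 Appendix).

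The theorem also gives $\mathbb E|\mu(\tau)-\mu_0|\le C(h+g)$. Thus the mean stays fixed at the order at which the width grows, in agreement with [1].

### Invariance of the standardized distribution

Let $H_\tau$ be the histogram of the ratios $S_{ij}(\tau)/S(\tau)$. For a law $H$ on $[0,\infty)$, let $\Pi[H]$ be the law of $\sqrt w\,Z$, where $w\sim H$ and $Z\sim\mathcal N(0,1)$ are independent.

**Corollary 1.** *For an absolute constant $C$,*

$$\mathbb E\,d_W\big(\tilde p_\tau,\Pi[H_\tau]\big)\le C\,\frac{h+g+\sigma_0}{\sqrt{S(\tau)}}.\tag{4}$$

*Consider a sequence of markets and two sequences of horizons along which the right side tends to zero and $H_\tau$ converges weakly. Then both standardized histograms converge in probability. Their limits agree if and only if the two limits of $H_\tau$ agree.*

The condition holds in two natural cases.

- **A common clock, however irregular.** Here $H_\tau=\delta_1$ for all $\tau$, and the invariant shape is Gaussian.
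- **Smooth stock-specific clocks.** Suppose each $Tm_i$, as a function of $u/T$, is bounded by $\Lambda$ and is $\Lambda$-Lipschitz. Put $w_{ij}=T\sum_um_i(u)m_j(u)$ and $\bar w=T\sum_u\bar m(u)^2$. Then $S_{ij}/S=w_{ij}/\bar w+O_\Lambda(\varepsilon)$. The invariant shape is a Gaussian scale mixture, and is in general not Gaussian.

### The scaling exponent

For $\tau_1<\tau_2$, define the slope

$$\lambda(\tau_1,\tau_2)=\frac{\ln s(\tau_2)-\ln s(\tau_1)}{\ln\tau_2-\ln\tau_1}.$$

By Theorem 1, the measured slope differs from it by $o_P(1)$ when $\tau_2\ge2\tau_1$ and $(h+g)/s\to0$ at both horizons.

Cut the record into consecutive blocks of $\tau$ minutes, the last possibly shorter. Let $I(\tau)$ be the sum of the squared $\bar m$-masses of the blocks. When $I(\tau)\asymp\varepsilon^{d_2}$, the exponent $d_2$ is the correlation dimension [16] of the volatility.

**Theorem 2.** *The following hold for every clock.*

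*(a) $S(\tau)$ is nondecreasing and $S(\tau)/\tau$ is strictly decreasing. Hence $0\le\lambda(\tau_1,\tau_2)<1/2$.*

*(b) For any disjoint intervals $J$, of $|J|$ minutes and $\bar m$-mass $w_J$,*

$$S(\tau)\ge\frac23\sum_Jw_J^2\,\frac{\tau}{|J|+\tau}.$$

*(c) $I(\tau)/3\le S(\tau)\le3I(\tau)$. Thus, on any range where $I(\tau)\asymp\varepsilon^{d_2}$ and $\sigma_0^2=O(S)$,*

$$s(\tau)\asymp\varepsilon^{\lambda},\qquad\lambda=d_2/2 .$$

### The kurtosis transition

A Gaussian scale mixture is never platykurtic, so the transition found in [1] must arise at a higher order. Write $\operatorname{cum}_4$ for the fourth cumulant, which has the sign of the excess kurtosis.

**Theorem 3.** *Suppose $\Gamma(u)$ does not depend on $u$. As $\tau\to\infty$ and $\varepsilon\to0$,*

$$\operatorname{cum}_4(p_\tau)=\operatorname{cum}_4(\nu)-\frac{746}{315}\,\varepsilon^3+o_P(g+\varepsilon^3).\tag{5}$$

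Suppose $g\to0$ and $\operatorname{cum}_4(\nu)$ is positive and of order $g$, as for the sector model below. Then the realized histogram changes from leptokurtic to platykurtic at

$$\tau_*\sim T\Big(\frac{315}{746}\operatorname{cum}_4(\nu)\Big)^{1/3}.\tag{6}$$

### A lower bound for every price record

We now drop assumption (1). Put $e_i=y_i/|y_i|$, and define

$$a(\ell)=\frac1N\sum_i\sum_te_i(t)\,e_i(t+|\ell|),\qquad\chi=1-\frac{(\sum_i|y_i|)^2}{N\sum_i|y_i|^2}.$$

Thus $a$ is the mean sample autocorrelation of the residual $\tau$-returns, and it vanishes for $|\ell|\ge L$. The number $\chi\in[0,1)$ measures how unequal the residual volatilities are.

**Theorem 4.** *For every price record,*

$$\sigma(\tau)^2\ge(1-\chi^2)\sum_{|\ell|<L}\frac{a(\ell)^2}{L-|\ell|}-\frac1{N-2}.$$

*In particular, if $a(\ell)\ge1-b\ell/\tau$ for all integers $0\le\ell\le\tau/b$, with $b>0$, then*

$$\sigma(\tau)^2\ge\frac{2(1-\chi^2)}{3b}\,\frac{\tau}{L}-\frac1{N-2}.$$

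The first sum is a sample form of Bartlett's variance, which here becomes a deterministic lower bound. The theoretical autocorrelation of random-walk returns corresponds to $b=1$. A market of roughly diffusive stocks must therefore have a wide histogram at long horizons, however the stocks interact.

## Generative Models

### Factor models

#### Single-factor model

Take $\xi_i(u)=\sqrt{m(u)}\,\big(z_i(u)-\bar z(u)\big)$, where the $z_i(u)$ are independent standard normals and $\bar z$ is their mean over stocks. Then $\gamma_{ij}=-1/(N-1)$, $\sigma_0=0$ and $g=1/(N-1)$.

The degenerate histogram that [1] attributes to this model is $\nu$. The histogram computed from a finite record is $p_\tau$, and it behaves differently.

For the clock we use the binomial cascade of multifractal finance [17]. Let $T=2^n$. Start with unit mass and split it $n$ times between the two halves of each interval, in proportions $\phi$ and $1-\phi$, where $1/2\le\phi<1$.

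**Corollary 2.** *Put $\lambda=-\frac12\log_2\big(\phi^2+(1-\phi)^2\big)$, which takes every value in $(0,1/2]$. Then*

$$\varepsilon^{2\lambda}/6\le S(\tau)\le6\,\varepsilon^{2\lambda}.$$

*If $\varepsilon\to0$ and $N\varepsilon^\lambda\to\infty$, then in probability*

$$\sigma(\tau)/\sqrt{S(\tau)}\to1,\qquad d_W\big(\tilde p_\tau,\mathcal N(0,1)\big)\to0 .$$

One price process thus produces invariance and scaling over arbitrarily many decades of $\tau$.

#### Multi-factor model

Take a flat clock and $K$ equal sectors. Give the $z_i$ a fixed correlation $\rho\in(0,1)$ within sectors and none across sectors. Then $\gamma_{ij}$ equals $\rho+O(1/K)$ within sectors and $O(1/K)$ across them. As $K\to\infty$ and $N/K\to\infty$,

$$g\sim\sigma_0^2\sim\rho^2/K,\qquad\operatorname{cum}_4(\nu)\sim\rho^4/K .$$

For $1\ll\tau\ll T$, Theorem 1 and (2) give

$$\sigma(\tau)^2=\big(1+o_P(1)\big)\,\frac{2(\tau+\tau_0)}{3T},\qquad\tau_0=\tfrac32\sigma_0^2T .$$

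The sectors dominate below $\tau_0$. Well above $\tau_0$ the shape is invariant, and the excess kurtosis changes sign at (6).

As an illustration, take $T=98000$ and let one pair in eleven have a correlation $0.3$ higher than the rest. The leading-order formulas give $\tau_0\approx1100$ minutes, $\tau_*\approx5000$ minutes and $\lambda(1000,30000)\approx0.39$. These are hand evaluations at assumed parameters, not a fit. The onset reported in [1] is near $1000$ minutes.

### Modified Vicsek model

The update rule in [1] is unchanged when the state, the radius $\delta$ and the noise level $\eta$ are multiplied by the same positive constant. From a zero initial state, the law of its correlations therefore depends on $\delta$ and $\eta$ only through $\delta/\eta$. Varying that ratio compares different markets. In Corollary 2 all horizons come from one market, as they do in the data.

## Concluding Remarks

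Invariance and scaling both follow from the overlap of long return windows in a finite record. Neither is, by itself, evidence of swarming.

The formula $s^2=\sigma_0^2+S$ gives two ways for the exponent to fall.

- **More dispersed true correlations.** For a fixed clock, raising $\sigma_0$ lowers the slope, and it widens short-horizon histograms proportionally more than long-horizon ones. This has the form of the multi-year trend described in [1].
- **More concentrated volatility.** Where $S$ dominates, a smaller dimension $d_2$ lowers the exponent.

Which of these produced the dips in 2008 and 2020 is an empirical question that we do not settle.

The results have limits. Theorems 1 and 3 assume constant betas and conditionally Gaussian residuals, with no lead–lag effects. We have not computed the constant in (3), and the bound is informative only when $h+g\ll s$. At the longest horizon in [1], $\varepsilon\approx0.3$, the corrections need not be small. Theorem 4 is free of these restrictions.

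## Supporting Information

We write $\lesssim$ for an inequality up to an absolute constant, and $\|\cdot\|_p$ for the $L^p$ norm, with $p$ fixed. We use two standard facts about Gaussian variables [18].

**(G1)** For a polynomial of degree at most two in Gaussian variables, every $L^p$ norm is bounded by a constant times the $L^2$ norm.

**(G2)** Let $X,X'$ be jointly Gaussian centered vectors with largest canonical correlation $r$. The components of $f(X)$ and $f'(X')$ in the $n$th Wiener chaos have correlation at most $r^n$ in absolute value. Even functions have no first component, so for even square-integrable $f,f'$,

$$|\operatorname{Cov}(f(X),f'(X'))|\le r^2\operatorname{sd}f(X)\,\operatorname{sd}f'(X').$$

The definitions give $|\gamma_{ij}|\le\varrho_{ij}$, $\langle\varrho_{ij}^2\rangle\le g$ and $1/N\le g\le1$.

### S1 Appendix. Proof of Theorem 1

**Step 1: removing the boundary and the regression.** Add to $W$ one row for each of the $2(\tau-1)$ windows that overhang an end of the record, and call the result $\widetilde W$. Then $A=\widetilde W^{\mathsf T}\widetilde W/\tau$ is positive semidefinite, with $A_{uv}=(1-|u-v|/\tau)_+$.

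Every minute lies in $\tau$ windows, so $\sum_vA_{uv}m_i(v)\le h$. Put $M_i=\operatorname{diag}(m_i)$. The spectral radius of $AM_i$ is at most its largest row sum, and $A_{uv}^2\le A_{uv}$. Hence

$$\|M_i^{1/2}AM_i^{1/2}\|\le h,\qquad0\le S_{ij}\le h.\tag{7}$$

The matrix $R=A-W^{\mathsf T}PW/\tau$ is the sum of two positive semidefinite parts.

- The overhanging windows contribute at most $2h$ to $\operatorname{tr}(M_iR)$.
- The part $W^{\mathsf T}(\mathrm{Id}-P)W/\tau$ has rank at most two and is dominated by $A$. By (7), it also contributes at most $2h$.

Thus $\mathbb E\,\xi_i^{\mathsf T}R\xi_i\le4h$. This variable is a nonnegative combination of squared normals, so Minkowski's inequality gives $\|\xi_i^{\mathsf T}R\xi_i\|_p\lesssim h$. Put $B_{ij}=\xi_i^{\mathsf T}A\xi_j$ and $b_{ij}=y_i\cdot y_j/\tau$. Their difference is $\xi_i^{\mathsf T}R\xi_j$, so Cauchy–Schwarz gives

$$\|b_{ij}-B_{ij}\|_p\lesssim h.\tag{8}$$

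**Step 2: moments.** We have $\mathbb EB_{ij}=\gamma_{ij}$, with $\gamma_{ii}=1$. Wick's formula gives

$$V_{ij}:=\operatorname{Var}B_{ij}=S_{ij}+\sum_{u,v}A_{uv}^2\,\Gamma_{ij}(u)\Gamma_{ij}(v).$$

The last sum is nonnegative, because $(A_{uv}^2)$ is positive semidefinite by Schur's product theorem. It is at most $\varrho_{ij}^2S_{ij}$, by $|\Gamma_{ij}|\le\varrho_{ij}\sqrt{m_im_j}$ and Cauchy–Schwarz. With (7) and (G1),

$$0\le V_{ij}-S_{ij}\le\varrho_{ij}^2h,\qquad\|B_{ij}-\gamma_{ij}\|_p\lesssim\sqrt h.\tag{9}$$

**Step 3: removing the normalization.** Put $\zeta=\sqrt{b_{ii}b_{jj}}-1$. Then $|\zeta|\le\max(|b_{ii}-1|,|b_{jj}-1|)$, so $\|\zeta\|_p\lesssim\sqrt h$. From $b_{ij}=c_{ij}(1+\zeta)$ we obtain

$$c_{ij}-b_{ij}=-b_{ij}\zeta+c_{ij}\zeta^2 .$$

Since $|c_{ij}|\le1$, Hölder's inequality with (8) and (9) gives

$$\|c_{ij}-B_{ij}\|_p\lesssim h+|\gamma_{ij}|\sqrt h.\tag{10}$$

Let $p^B$ be the histogram of the $B_{ij}$. Both $d_W(p_\tau,p^B)$ and $|\sigma(\tau)-\operatorname{sd}(p^B)|$ are at most $\langle(c_{ij}-B_{ij})^2\rangle^{1/2}$. By (10), their expectations are $\lesssim h+\sqrt{gh}\lesssim h+g$. It remains to prove (3) for $p^B$.

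**Step 4: normal approximation for one pair.** Write $\xi_i=M_i^{1/2}O_iZ$, where $Z$ is a standard Gaussian vector and $O_i$ has orthonormal rows. Since $A$ is positive semidefinite, (7) gives $\|M_i^{1/2}AM_j^{1/2}\|\le h$. Diagonalizing the symmetrized quadratic form yields

$$F:=B_{ij}-\gamma_{ij}=\sum_na_n(Z_n^2-1),\qquad|a_n|\le h,\qquad2\sum_na_n^2=V:=V_{ij}.$$

Assume $V>0$, the other case being trivial. For each 1-Lipschitz $\varphi$, Stein's equation

$$Vf'(x)-xf(x)=\varphi(x)-\int\varphi\,d\mathcal N(0,V)$$

has a solution with $|f'|\le V^{-1/2}$ [19, Lemma 2.4]. Gaussian integration by parts gives $\mathbb E[Ff(F)]=\mathbb E[f'(F)\,2\sum_na_n^2Z_n^2]$. Therefore

$$d_W\big(\operatorname{Law}F,\mathcal N(0,V)\big)\le V^{-1/2}\,\mathbb E\Big|V-2\sum_na_n^2Z_n^2\Big|\le\Big(\frac{8\sum_na_n^4}{V}\Big)^{1/2}\le2h .$$

By (9), replacing $V_{ij}$ with $S_{ij}$ costs at most $\varrho_{ij}\sqrt h$. Averaging over pairs gives

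$$d_W(\mathbb Ep^B,q_\tau)\le2h+\sqrt{gh}.\tag{11}$$

**Step 5: self-averaging.** We claim that if each $f_{ij}$ is a square-integrable even function of $(\xi_i,\xi_j)$, then

$$\operatorname{Var}\langle f_{ij}\rangle\le36\,g\,\langle\operatorname{Var}f_{ij}\rangle.\tag{12}$$

Call a pair *regular* if $\varrho_{ij}\le1/2$. The other pairs form a fraction at most $4g$ of all pairs. By Cauchy–Schwarz, their contribution to $\langle f_{ij}\rangle$ has standard deviation at most $2\sqrt{g\langle\operatorname{Var}f_{ij}\rangle}$.

Now take two regular pairs $\{i,j\}$ and $\{i',j'\}$. In each minute, discard coordinates of zero variance. The correlation matrix of each pair then has least eigenvalue at least $1/2$. The largest canonical correlation $r$ between the pairs therefore satisfies

$$r^2\le4\big(\varrho_{ii'}^2+\varrho_{ij'}^2+\varrho_{ji'}^2+\varrho_{jj'}^2\big).$$

Distinct minutes are independent, so the same bound holds for the whole paths.

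The right side is symmetric in the two pairs, and its average over $\{i',j'\}$ is at most $16g$. Apply (G2) and $\operatorname{sd}f\operatorname{sd}f'\le(\operatorname{Var}f+\operatorname{Var}f')/2$. The regular contribution then has variance at most $16g\langle\operatorname{Var}f_{ij}\rangle$. Adding the two standard deviations proves (12).

**Step 6: the realized histogram.** Let $v(x)=\langle\operatorname{Var}\mathbf 1\{B_{ij}\le x\}\rangle$ and $\Delta^2=g+h$. By (12) and Cauchy–Schwarz,

$$\mathbb E\,d_W(p^B,\mathbb Ep^B)\le6\sqrt g\int\sqrt{v(x)}\,dx\le6\sqrt{\pi g\Delta}\,\Big(\int\Big(1+\frac{x^2}{\Delta^2}\Big)v(x)\,dx\Big)^{1/2}.$$

Let $B'$ be an independent copy of $B=B_{ij}$. Then $\operatorname{Var}\mathbf 1\{B\le x\}=\mathbb P(B\le x<B')$. By (9), the contribution of this pair to the last integral is at most

$$\mathbb E\Big[|B-B'|\Big(1+\frac{B^2+B'^2}{\Delta^2}\Big)\Big]\lesssim\sqrt h\,\Big(1+\frac{\gamma_{ij}^2+h}{\Delta^2}\Big).$$

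The average over pairs is $\lesssim\sqrt h\le\Delta$. Hence $\mathbb E\,d_W(p^B,\mathbb Ep^B)\lesssim\sqrt g\,\Delta\le g+h$. Together with (11), this bounds the first term of (3).

**Step 7: the realized width.** Let $Y=\langle(B_{ij}-\mu_0)^2\rangle$ and $s_1^2=\mathbb EY=\sigma_0^2+\langle V_{ij}\rangle$. By (G1) and $V_{ij}\le2h$,

$$\operatorname{Var}\big[(B_{ij}-\mu_0)^2\big]\lesssim h\big((\gamma_{ij}-\mu_0)^2+V_{ij}\big).$$

So (12) gives $\operatorname{Var}Y\lesssim gh\,s_1^2$. Consequently $\mathbb E|\sqrt Y-s_1|\le\operatorname{sd}(Y)/s_1\lesssim\sqrt{gh}$, the case $s_1=0$ being trivial.

Next, $|\sqrt Y-\operatorname{sd}(p^B)|\le|\langle B_{ij}\rangle-\mu_0|$. By (12), the expectation of the right side is $\lesssim\sqrt{gh}$.

Finally, $S=N^{-2}\sum_{i,j}S_{ij}$, so (7) gives $|S-\langle S_{ij}\rangle|\le h/N\le gh$. With (9), this yields $|s_1-s|\le\sqrt{2gh}$. These three estimates bound the second term of (3). ∎

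### S2 Appendix. Invariance and sharpness

**Proof of Corollary 1.** Standardizing $p_\tau$ with $(\mu_0,s)$ in place of $(\mu,\sigma)$ moves it by at most $(|\sigma-s|+|\mu-\mu_0|)/s$ in $d_W$. By Theorem 1, the expected distance from $\tilde p_\tau$ to the law of

$$\frac{\gamma_{ij}-\mu_0}{s}+\frac{\sqrt{S_{ij}}}{s}\,Z,$$

for a uniformly chosen pair, is $\lesssim(h+g)/s$.

Couple this variable with $\sqrt{S_{ij}/S}\,Z$. Since $\langle S_{ij}\rangle\le2S$, the cost is at most

$$\frac{\sigma_0}{s}+\sqrt2\Big(1-\frac{\sqrt S}{s}\Big)\le\frac{3\sigma_0}{s}.$$

As $s\ge\sqrt S$, this proves (4).

If $H_\tau\to H$ weakly, then $\Pi[H_\tau]\to\Pi[H]$ in $d_W$, because the second moments are bounded by $2$. The characteristic function of $\Pi[H]$ at $t$ is the Laplace transform of $H$ at $t^2/2$. Hence $\Pi[H]$ determines $H$. ∎

**Smooth clocks.** If $u$ is at least $\tau$ minutes from both ends, then

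$$\sum_vk\Big(\frac{u-v}{\tau}\Big)m_j(v)=\frac{2\tau^2+1}{3\tau}\,m_j(u)+O_\Lambda(\varepsilon^2).$$

For the remaining $u$ the error is $O_\Lambda(\varepsilon)$, and these minutes have $m_i$-mass $O_\Lambda(\varepsilon)$. Thus

$$S_{ij}=\frac{2\tau^2+1}{3\tau T}\,w_{ij}+O_\Lambda(\varepsilon^2).$$

Averaging over all $i,j$ gives the same formula for $S$, with $\bar w$ in place of $w_{ij}$. We have $\bar w\ge1$ and $w_{ij}\le\Lambda$, and $S\ge\varepsilon/3$ by Theorem 2(b). The stated formula for $S_{ij}/S$ follows.

**Sharpness in $h$.** In the single-factor model, take $\tau=1$ and $x_0(u)=(-1)^u$. Let the clock put mass $h$ on one minute and spread the rest evenly. Let $T\to\infty$ and then $N\to\infty$. Then $g\to0$, $q_\tau\to\mathcal N(0,h^2)$, and $c_{ij}$ converges in law to

$$\frac{hZZ'}{\sqrt{(1-h+hZ^2)(1-h+hZ'^2)}},$$

with $Z,Z'$ independent standard normals. As $h\to0$, the mean absolute value of this variable is asymptotic to $2h/\pi$, whereas that of $\mathcal N(0,h^2)$ is $h\sqrt{2/\pi}$. So $\mathbb E\,d_W(p_\tau,q_\tau)$ is at least a constant times $h$.

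### S3 Appendix. Proofs of Theorem 2 and Corollary 2

**(a)** Each term of $S$ is nondecreasing in $\tau$. The Fourier transform of $k$ is

$$\hat k(\omega)=\frac{4(\omega-\sin\omega)}{\omega^3},\qquad\hat k(0)=\frac23 ,$$

which is positive and integrable. Fourier inversion gives

$$\frac{S(\tau)}{\tau}=\frac1{2\pi}\int\Big|\sum_u\bar m(u)e^{\mathrm i\omega u}\Big|^2\,\hat k(\tau\omega)\,d\omega .$$

For $\omega>0$, the derivative $\hat k'(\omega)$ has the sign of $-\psi(\omega)$, where $\psi(\omega)=\omega-3\sin\omega/(2+\cos\omega)$. We have $\psi(0)=0$ and

$$\psi'(\omega)=\frac{(1-\cos\omega)^2}{(2+\cos\omega)^2},$$

so $\psi>0$ on $(0,\infty)$. Thus $\hat k$ is strictly decreasing in $|\omega|$, and $S(\tau)/\tau$ is strictly decreasing in $\tau$. Adding the constant $\sigma_0^2$ to $S$ preserves both monotonicity properties, which gives the bounds on $\lambda$.

**(b)** Discard the nonnegative terms in which $u$ and $v$ do not lie in the same interval. For $u,v\in J$, the kernel $k((u-v)/\tau)$ equals its periodization with period $|J|+\tau$. That periodic function has nonnegative summable Fourier coefficients, and its constant coefficient is $\frac23\tau/(|J|+\tau)$. Keeping only the constant term proves (b).

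**(c)** Applying (b) to the blocks gives $S\ge I/3$. The kernel is at most one, and it vanishes unless $u$ and $v$ lie in the same or adjacent blocks. Writing $w_n$ for the block masses, we get

$$S\le\sum_nw_n(w_{n-1}+w_n+w_{n+1})\le3I .\qquad∎$$

**Proof of Corollary 2.** For $\tau=2^{-j}T$,

$$I(\tau)=\big(\phi^2+(1-\phi)^2\big)^j=\varepsilon^{2\lambda},\qquad h\le2\phi^j .$$

By (a), $S$ changes by at most a factor of two between consecutive dyadic horizons. With (c), this gives the stated bounds on $S$ for every $\tau$.

Since $h$ is nondecreasing in $\tau$, we also have $h\le4\varepsilon^{\lambda'}$, where $\lambda'=-\log_2\phi>\lambda$. Hence

$$\frac{h+g}{\sqrt S}\lesssim\varepsilon^{\lambda'-\lambda}+\frac1{N\varepsilon^{\lambda}}\to0 .$$

Now apply (3) and (4) with $\sigma_0=0$ and $H_\tau=\delta_1$. ∎

### S4 Appendix. Proof of Theorem 3

**The spectrum.** Each $y_i$ has covariance proportional to $PA_LP$, where $A_L$ is the $L\times L$ matrix with entries $(1-|t-t'|/\tau)_+$. Let $\kappa_1\ge\kappa_2\ge\cdots$ be the eigenvalues of $PA_LP$, normalized to sum to one. Put $t_n=\sum_l\kappa_l^n$.

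All but $O(\tau)$ diagonal entries of $A_L^n$ equal those for the doubly infinite Toeplitz matrix, and the others are smaller. Dominated convergence gives

$$\operatorname{tr}A_L^n=\frac{L+O(\tau)}{2\pi}\int_{-\pi}^{\pi}\Big(\frac{\sin^2(\tau\omega/2)}{\tau\sin^2(\omega/2)}\Big)^nd\omega\sim L\tau^{n-1}J_n,\qquad J_n=\frac1\pi\int_{\mathbb R}\Big(\frac{\sin x}{x}\Big)^{2n}dx .$$

Since $\|A_L\|\le\tau$, eigenvalue interlacing shows that the projection changes this trace by at most $2\tau^n$. The classical values $J_1=1$, $J_2=2/3$, $J_3=11/20$ and $J_4=151/315$ then give, uniformly in $x_0$,

$$\kappa_1=O(\varepsilon),\qquad t_2\sim\tfrac23\varepsilon,\qquad t_3\sim\tfrac{11}{20}\varepsilon^2,\qquad t_4\sim\tfrac{151}{315}\varepsilon^3.\tag{13}$$

**One pair.** We use the representation of [9], which we rederive. Let $\gamma=\gamma_{ij}=\cos\alpha$, and let $w_l$ be independent standard complex Gaussians. Up to a common scale, the coordinates of $y_i$ and $y_j$ in the eigenbasis have the joint law of $\sqrt{\kappa_l}\operatorname{Re}(e^{\pm\mathrm i\alpha/2}w_l)$. Put

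$$Q=\sum_l\kappa_l|w_l|^2,\qquad De^{\mathrm i\theta}=Q^{-1}\sum_l\kappa_lw_l^2 .$$

By rotation invariance, $\theta$ is uniform and independent of $D\in[0,1]$. The inner product is $\frac Q2(\gamma+D\cos\theta)$, and the squared norms are $\frac Q2(1+D\cos(\theta\pm\alpha))$. Therefore

$$c_{ij}\overset{d}{=}\frac{\gamma+D\cos\theta}{\sqrt{(\gamma+D\cos\theta)^2+(1-\gamma^2)(1-D^2)}}.\tag{14}$$

We have $\mathbb Ee^{-tQ}=\prod_l(1+t\kappa_l)^{-1}\le(1+t\kappa_1)^{-1/\kappa_1}$. Integrating against $t^{r-1}$ shows that each fixed negative moment of $Q$ stays bounded as $\varepsilon\to0$. With (G1), this gives $\|D\|_p\lesssim\sqrt\varepsilon$.

**Moments of $D$.** Put $U_l=\kappa_l|w_l|^2/Q$. Averaging over the phases of the $w_l$ turns

- $D^2$ into $\sum_lU_l^2$;
- $D^4$ into $2\sum_{l\ne l'}U_l^2U_{l'}^2+\sum_lU_l^4$;
- $D^6$ into $6\sum U_l^2U_{l'}^2U_{l''}^2$ over distinct indices, plus terms with repeated indices whose total expectation is $O(\varepsilon^4)$.

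Each $|w_l|^2$ is a standard exponential variable $X$. For such a variable, $\mathbb E[X^nf(X)]=n!\,\mathbb Ef(X+G_n)$, where $G_n$ is an independent Gamma$(n)$ variable. So every expectation above reduces to $\mathbb E(Q+Y)^{-r}$, where $Y$ is a sum of at most three independent terms $\kappa_lG_n$.

The variance of $Q$ is $t_2$, and its third central moment is $2t_3$. Expand about $1$ to third order, bounding the remainder by Cauchy–Schwarz and the negative moments of $Q$. This gives

$$\mathbb E(Q+Y)^{-r}=1-r\,\mathbb EY+\tfrac12r(r+1)\,t_2+O(\varepsilon^2).$$

In particular, for $l\ne l'$,

$$\mathbb EU_l^2=2\kappa_l^2\big(1-4\kappa_l+3t_2+O(\varepsilon^2)\big),$$

$$\mathbb EU_l^2U_{l'}^2=4\kappa_l^2\kappa_{l'}^2\big(1-8\kappa_l-8\kappa_{l'}+10t_2+O(\varepsilon^2)\big),$$

and $\mathbb EU_l^4=24\kappa_l^4(1+O(\varepsilon))$. Summing,

$$\begin{aligned}
\mathbb ED^2&=2t_2-8t_3+6t_2^2+O(\varepsilon^3),\\
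\mathbb ED^4&=8t_2^2+16t_4-128t_2t_3+80t_2^3+O(\varepsilon^4),\\
\mathbb ED^6&=48t_2^3+O(\varepsilon^4).
\end{aligned}$$

**The noise cumulant.** Let $v_n$ be the $n$th moment of (14) at $\gamma=0$. There $c^2=D^2\cos^2\theta/(1-D^2\sin^2\theta)$, so

$$\begin{aligned}
v_2&=\tfrac12\mathbb ED^2+\tfrac18\mathbb ED^4+O(\varepsilon^3)=t_2-4t_3+4t_2^2+O(\varepsilon^3),\\
v_4&=\tfrac38\mathbb ED^4+\tfrac18\mathbb ED^6+O(\varepsilon^4)=3t_2^2+6t_4-48t_2t_3+36t_2^3+O(\varepsilon^4).
\end{aligned}$$

By (13),

$$v_4-3v_2^2=6t_4-24t_2t_3+12t_2^3+O(\varepsilon^4)=-\frac{746}{315}\,\varepsilon^3+o(\varepsilon^3).\tag{15}$$

**Restoring $\gamma$.** For $|D|\le1/2$ and $|\gamma|\le1$, the radicand in (14) is at least $1/4$. The $\theta$-average of $c^n-\gamma^n$ is therefore smooth on this set. It is even in $D$, vanishes at $D=0$, and has parity $(-1)^n$ in $\gamma$. So it equals $D^2$ times a smooth function with the same parity in $\gamma$. Also, $\mathbb P(D>1/2)=O(\varepsilon^4)$. It follows that

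$$\mathbb Ec_{ij}^n=\begin{cases}\gamma^n+O(|\gamma|\varepsilon+\varepsilon^4),&n=1,3,\\ \gamma^n+v_n+O(\gamma^2\varepsilon+\varepsilon^4),&n=2,4.\end{cases}$$

Put $\mathcal M_n=\mathbb E\langle c_{ij}^n\rangle$, and substitute into

$$\operatorname{cum}_4=\mathcal M_4-4\mathcal M_3\mathcal M_1-3\mathcal M_2^2+12\mathcal M_2\mathcal M_1^2-6\mathcal M_1^4 .$$

Using $\langle\gamma_{ij}^2\rangle\le g$, we obtain

$$\operatorname{cum}_4(\mathbb Ep_\tau)=\operatorname{cum}_4(\nu)+v_4-3v_2^2+O(g\varepsilon+\varepsilon^4).\tag{16}$$

**The realized cumulant.** By (9) and (10), $\|c_{ij}-\gamma_{ij}\|_p\lesssim\sqrt\varepsilon$. Hence $\operatorname{Var}c_{ij}^n\lesssim\gamma_{ij}^{2n-2}\varepsilon+\varepsilon^n$. By (12),

$$\langle c_{ij}\rangle-\mathcal M_1=O_P(\sqrt{g\varepsilon}),\qquad\langle c_{ij}^n\rangle-\mathcal M_n=O_P\Big(\sqrt{g\varepsilon(g+\varepsilon^{n-1})}\Big)\quad(n=2,3,4).$$

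Moreover, $\mathcal M_1$ and $\mathcal M_3$ are $O(\sqrt g+\varepsilon^4)$, and $\mathcal M_2=O(g+\varepsilon)$. Each of the five terms of the cumulant therefore changes by $O_P\big(\sqrt\varepsilon\,(g+\varepsilon^3)\big)$ when expected moments are replaced by realized ones. With (15) and (16), this proves (5). ∎

### S5 Appendix. Proof of Theorem 4

Let $G=N^{-1}\sum_ie_ie_i^{\mathsf T}$, and let $\Phi$ be the sum of its squared entries. Then $\Phi=N^{-2}\sum_{i,j}c_{ij}^2$, so

$$\langle c_{ij}^2\rangle=\frac{N\Phi-1}{N-1}\ge\Phi-\frac1{N-1}.\tag{17}$$

The $\ell$th diagonal of $G$ has $L-|\ell|$ entries, and their sum is $a(\ell)$. Cauchy–Schwarz on each diagonal gives

$$\Phi\ge\sum_{|\ell|<L}\frac{a(\ell)^2}{L-|\ell|}.\tag{18}$$

It remains to control the mean. Because $x_0$ is the average of the stocks, $\sum_iy_i=0$. For every real $z$, therefore,

$$\bar e:=N^{-1}\sum_ie_i=N^{-1}\sum_i(1-z|y_i|)\,e_i .$$

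The minimum over $z$ of $N^{-1}\sum_i(1-z|y_i|)^2$ is $\chi$. Testing against unit vectors and applying Cauchy–Schwarz gives $|\bar e|^2\le\chi\|G\|\le\chi\sqrt\Phi$.

The mean $\mu=(N|\bar e|^2-1)/(N-1)$ lies between $-1/(N-1)$ and $|\bar e|^2$. Thus $\mu^2\le\chi^2\Phi+(N-1)^{-2}$. Subtracting this from (17) gives

$$\sigma^2\ge(1-\chi^2)\Phi-\frac{N}{(N-1)^2}\ge(1-\chi^2)\Phi-\frac1{N-2}.$$

With (18), this is the first claim.

Under the additional hypothesis, the right side of (18) is at least $L^{-1}\sum_{\ell\in\mathbb Z}k(b\ell/\tau)$. Since $k$ is convex on $[0,\infty)$, the trapezoidal rule overestimates its integral on each half-line. The sum over $\ell$ is therefore at least $2\tau/(3b)$, which proves the second claim. ∎

### Availability of materials and data

No data, simulations or code were used. All empirical statements are taken from the cited works.

## References

1. Miyahara H, Qian H, Holur P, Roychowdhury V. Emergent invariance and scaling properties in the collective return dynamics of a stock market. arXiv:2212.12703.
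2. Epps TW. Comovements in stock prices in the very short run. J Am Stat Assoc. 1979;74:291.
3. Borghesi C, Marsili M, Miccichè S. Emergence of time-horizon invariant correlation structure in financial returns by subtraction of the market mode. Phys Rev E. 2007;76:026104.
4. Laloux L, Cizeau P, Bouchaud JP, Potters M. Noise dressing of financial correlation matrices. Phys Rev Lett. 1999;83:1467.
5. Bartlett MS. Some aspects of the time-correlation problem in regard to tests of significance. J R Stat Soc. 1935;98:536.
6. Lo AW, MacKinlay AC. Stock market prices do not follow random walks: evidence from a simple specification test. Rev Financ Stud. 1988;1:41.
7. Zhang L, Mykland PA, Aït-Sahalia Y. A tale of two time scales. J Am Stat Assoc. 2005;100:1394.
8. Richardson M, Stock JH. Drawing inferences from statistics based on multiyear asset returns. J Financ Econ. 1989;25:323.
9. Pillai U. Exact laws of Yule's nonsense correlation for two and three random walks. arXiv:2612.27038.
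10. Ernst PA, Shepp LA, Wyner AJ. Yule's "nonsense correlation" solved! Ann Stat. 2017;45:1789.
11. Nourdin I, Peccati G. Stein's method on Wiener chaos. Probab Theory Relat Fields. 2009;145:75.
12. Azriel D, Schwartzman A. The empirical distribution of a large number of correlated normal variables. J Am Stat Assoc. 2015;110:1217.
13. Welch LR. Lower bounds on the maximum cross correlation of signals. IEEE Trans Inf Theory. 1974;20:397.
14. Efron B. Are a set of microarrays independent of each other? Ann Appl Stat. 2009;3:922.
15. Clark PK. A subordinated stochastic process model with finite variance for speculative prices. Econometrica. 1973;41:135.
16. Grassberger P, Procaccia I. Characterization of strange attractors. Phys Rev Lett. 1983;50:346.
17. Mandelbrot B, Fisher A, Calvet L. A multifractal model of asset returns. Cowles Foundation Discussion Paper 1164; 1997.
18. Janson S. Gaussian Hilbert Spaces. Cambridge University Press; 1997. Chapters 4, 5 and 10.
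19. Chen LHY, Goldstein L, Shao QM. Normal Approximation by Stein's Method. Springer; 2011.
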